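# Energy-limited Joint Source–Channel Coding via Nearly Orthogonal Signals: A Short Proof of the Lev–Khina Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single source sample is to be sent with limited energy over an additive white Gaussian noise channel of unlimited bandwidth. Lev and Khina showed that a quadratic distortion of $K\,\mathrm{ENR}^{-1/3}e^{-\mathrm{ENR}/3}\{1+o(1)\}$ is achievable, where ENR is the energy-to-noise ratio, $K=0.072$ for a uniform source, and $K=3(13/8)^{1/3}\approx3.53$ for a Gaussian source. We give a short, self-contained proof of both theorems, with constants below $0.06$ and $2.82$, respectively. We replace analog pulse position modulation by a uniform quantizer and a nearly orthogonal signal set. The analysis of the noise then reduces to one elementary integral.

## I. Introduction

A battery-powered sensor that reports one measurement at a time has little energy to spend, but may have ample time or bandwidth. The usual model is the transmission of a source over a continuous-time additive white Gaussian noise (AWGN) channel under an energy constraint. Write $\gamma$ for the energy-to-noise ratio (ENR). For long blocks of Gaussian samples, separate source and channel coding is optimal and the distortion decays as $e^{-2\gamma}$ [2].

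For a single sample the decay is slower. Goblick [3] attained the exponential order $e^{-\gamma/3}$ by uniform quantization and orthogonal signaling. Burnashev [4] proved that, for a uniform source, this can be improved by at most a polynomial factor; see [5] for the history. Abi Abdallah and Knopp [6] studied such schemes for a Gaussian source and also considered minimum mean square error (MMSE) receivers. Sevinç and Tuncel [7] optimized the quantizer and obtained bounds of the form $Ke^{-\gamma/3}$.

Lev and Khina [1, Ths. 1 and 2] showed that the achievable distortion satisfies

$$
D\le K\,\gamma^{-1/3}e^{-\gamma/3}\{1+o(1)\},\qquad
K=\begin{cases}0.072,&\text{uniform source},\\ 3\,(13/8)^{1/3},&\text{Gaussian source}.\end{cases}
\tag{1}
$$

They used analog pulse position modulation (PPM), whose receiver maximizes a random process over a continuum of delays. Their proof therefore relies on Zehavi's analysis of the small errors [8], on the threshold bound of Zakai and Ziv [9], and on a formula for the maximum of a Gaussian process with triangular autocorrelation [10]. Two appendices adapt these tools to the Gaussian source.

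In this work, we prove (1), with smaller constants, without any of these tools. We return to a uniform quantizer and use two observations.

1. The posterior variance is a sum over pairs of cells, and each term is bounded by an arctangent integral. With orthogonal signals, this gives the factor $\gamma^{-1/3}$ for both sources and settles the Gaussian case.
2. For the uniform source, spending a vanishing fraction of the energy on correlating the signals gives all pairs one common bound. This brings the constant below $0.072$.

The underlying scheme is Goblick's. The first observation is a non-asymptotic counterpart of the high-SNR formula of Alvarado *et al.* [11] for the MMSE of a fixed constellation. The second combines the familiar idea of assigning distant signals to distant source values (see, e.g., [12]) with the classical Chebyshev expansion of the logarithmic kernel [13]. We know of no earlier use of that expansion in this problem.

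Sec. I-A fixes the notation and Sec. II states the problem. Sec. III contains the entire proof. Sec. IV compares the constants, and Sec. V discusses the scope of the results.

### A. Notation

Logarithms are natural. The inner product and norm of $\ell^2(\mathbb Z)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$, and its standard basis is $\{\mathbf e_m\}$. The standard Gaussian tail function is $Q$. A term $o(1)$ tends to zero as $\gamma\to\infty$.

## II. Problem Statement

The setting is that of [1].

*Source.* The sample $x$ is either uniform on $[-1/2,1/2]$ or standard Gaussian.

*Transmitter.* Every value of $x$ is mapped to a waveform on $[-T/2,T/2]$ of energy at most $E$.

*Channel.* White Gaussian noise of two-sided spectral density $N_0/2$, independent of $x$, is added to the waveform. The ENR is $\gamma\triangleq E/N_0$.

*Receiver and distortion.* The receiver forms an estimate $\hat x$, whose distortion is $D\triangleq\mathbb E[(x-\hat x)^2]$.

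*Regime.* The bandwidth is unlimited. We expand the waveforms in an orthonormal basis of $L^2[-T/2,T/2]$, indexed by $\mathbb Z$, and scale by $\sqrt{2/N_0}$. The channel becomes

$$
r=s+n,\qquad \|s\|^2\le2\gamma,
$$

where $n$ has independent standard Gaussian coordinates. As usual, $\langle v,n\rangle\sim\mathcal N(0,\|v\|^2)$ for $v\in\ell^2(\mathbb Z)$, and the likelihood ratio of the input $s$ against the zero input is $\exp(\langle s,r\rangle-\|s\|^2/2)$.

## III. Main Results

Partition the support of $x$ into intervals (cells) of length $\Delta$. Let $I$ be the index of the cell that contains $x$, and set

$$
p_i\triangleq\Pr(I=i),\qquad c_i\triangleq\mathbb E[x\mid I=i].
$$

The transmitter sends $s_I$, where the $s_i$ are distinct signals with $\|s_i\|^2=2\gamma$. The receiver outputs the MMSE estimate $\hat x=\mathbb E[x\mid r]$.

**Proposition 1.** *With $d_{ij}\triangleq\|s_i-s_j\|$, the distortion of this scheme satisfies*

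$$
D\le\mathbb E[(x-c_I)^2]+\sqrt{\frac\pi8}\,\sum_{i\ne j}\sqrt{p_ip_j}\,(c_i-c_j)^2\,\frac{e^{-d_{ij}^2/8}}{d_{ij}},
\tag{2}
$$

*where the sum is over ordered pairs.*

*Proof.* Let $q_i\triangleq\Pr(I=i\mid r)$. The output depends on $x$ only through $I$, so $\mathbb E[x\mid I,r]=c_I$. By the law of total variance,

$$
D-\mathbb E[(x-c_I)^2]=\mathbb E[\operatorname{Var}(c_I\mid r)]=\frac12\sum_{i\ne j}(c_i-c_j)^2\,\mathbb E[q_iq_j].
\tag{3}
$$

Fix $i\ne j$, and put $d=d_{ij}$ and $t=\langle s_i-s_j,r\rangle/d$. Since the signals have equal energies, Bayes' rule gives $q_i/q_j=(p_i/p_j)e^{td}$. Hence

$$
q_j\le\frac{q_j}{q_i+q_j}=\frac{p_j}{p_j+p_ie^{td}}.
$$

Given $I=i$, the variable $t$ is $\mathcal N(d/2,1)$, so its density is at most $e^{td/2-d^2/8}/\sqrt{2\pi}$. Substituting $v=\sqrt{p_i/p_j}\,e^{td/2}$, we obtain

$$
\begin{aligned}
\mathbb E[q_iq_j]=p_i\,\mathbb E[q_j\mid I=i]
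&\le\frac{e^{-d^2/8}}{\sqrt{2\pi}}\int_{-\infty}^{\infty}\frac{p_ip_j\,e^{td/2}}{p_j+p_ie^{td}}\,\mathrm dt\\
&=\frac{e^{-d^2/8}}{\sqrt{2\pi}}\cdot\frac{2\sqrt{p_ip_j}}{d}\int_0^\infty\frac{\mathrm dv}{1+v^2}
=\sqrt{\frac\pi2}\,\sqrt{p_ip_j}\,\frac{e^{-d^2/8}}{d}.
\end{aligned}
$$

Inserting this in (3) proves (2). ∎

For orthogonal signals, $d_{ij}^2=4\gamma$, and the factor $\sqrt{\pi/8}\,e^{-d_{ij}^2/8}/d_{ij}$ in (2) equals

$$
\epsilon\triangleq\sqrt{\frac{\pi}{32\gamma}}\;e^{-\gamma/2}.
$$

For both sources, (2) will lead to a bound of the form $\Delta^2/12+C\epsilon/\Delta$ with a constant $C$. We record its value at the best cell length:

$$
\Delta=(6C\epsilon)^{1/3}\quad\Longrightarrow\quad
\frac{\Delta^2}{12}+\frac{C\epsilon}{\Delta}=\frac{\Delta^2}{4}=\frac{(9\pi C^2)^{1/3}}{8}\,\gamma^{-1/3}e^{-\gamma/3}.
\tag{4}
$$

### A. Upper Bound on the Distortion for a Uniform Source

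Use $M$ cells, indexed by $1,\dots,M$, so that $p_i=\Delta=1/M$. We choose signals whose correlations cancel the weight $(c_i-c_j)^2$ in (2).

Assume $\gamma\ge27$, which ensures $8\log\gamma<\gamma$. Write $c_i=\frac12\cos\theta_i$ and $\rho=1-1/\gamma$, and define

$$
u_i\triangleq4\sum_{m=1}^\infty\sqrt{\frac{\rho^m}{m}}\,\cos(m\theta_i)\,\mathbf e_{-m},\qquad
s_i\triangleq u_i+\sqrt{2\gamma-\|u_i\|^2}\;\mathbf e_i.
\tag{5}
$$

Since $\|u_i\|^2\le16\sum_{m\ge1}\rho^m/m=16\log\gamma<2\gamma$, the signals are well defined and $\|s_i\|^2=2\gamma$.

**Proposition 2.** *For the uniform source and $\gamma\ge27$, the signals (5) achieve*

$$
D\le\frac{\Delta^2}{12}+\frac{\epsilon}{16\Delta}\left(1-\frac1\gamma\right)^{-2}\left(1-\frac{8\log\gamma}{\gamma}\right)^{-1/2}.
\tag{6}
$$

*Proof.* For $i\ne j$, the Cauchy–Schwarz inequality gives

$$
d_{ij}^2=4\gamma-2\langle u_i,u_j\rangle\ge4(\gamma-8\log\gamma)>0.
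\tag{7}
$$

Take real parts in $\log(1-z)=-\sum_{m\ge1}z^m/m$, where $z$ has modulus $\rho$ and argument $\alpha$. This yields

$$
\exp\Big(-2\sum_{m\ge1}\frac{\rho^m}{m}\cos m\alpha\Big)=|1-z|^2=(1-\rho)^2+4\rho\sin^2\frac\alpha2\ge4\rho\sin^2\frac\alpha2.
$$

Multiply the two instances $\alpha=\theta_i\pm\theta_j$ of this inequality. Since $\cos(a+b)+\cos(a-b)=2\cos a\cos b$, the result is

$$
e^{-\langle u_i,u_j\rangle/4}\ge16\rho^2\sin^2\frac{\theta_i+\theta_j}{2}\,\sin^2\frac{\theta_i-\theta_j}{2}=16\rho^2(c_i-c_j)^2.
$$

By the equality in (7), every pair $i\neq j$ therefore satisfies

$$
(c_i-c_j)^2\,e^{-d_{ij}^2/8}\le\frac{e^{-\gamma/2}}{16\rho^2}.
\tag{8}
$$

Substitute (7) and (8) in (2), together with $\mathbb E[(x-c_I)^2]=\Delta^2/12$ and $\sum_{i\ne j}\sqrt{p_ip_j}=M-1<1/\Delta$. This gives (6). ∎

**Theorem 1.** *For a source that is uniform on $[-1/2,1/2]$, one can achieve*

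$$
D\le\frac18\left(\frac{9\pi}{256}\right)^{1/3}\gamma^{-1/3}e^{-\gamma/3}\{1+o(1)\}.
$$

*The constant is less than $0.06$. In particular, (1) holds for this source.*

*Proof.* Take $C=1/16$ and $M=\lceil(6C\epsilon)^{-1/3}\rceil$. Then $\Delta=(6C\epsilon)^{1/3}\{1+o(1)\}$, and the bound follows from (6) and (4). Finally, $9\pi/256<0.1105<0.48^3$. ∎

### B. Upper Bound on the Distortion for a Gaussian Source

Here orthogonal signals suffice. Use the cells $[i\Delta,(i+1)\Delta)$ and the signals $s_i=\sqrt{2\gamma}\,\mathbf e_i$, for $i\in\mathbb Z$. No truncation or companding is needed, because the weights $\sqrt{p_ip_j}$ make the sum in (2) converge.

**Proposition 3.** *For the standard Gaussian source, these signals achieve*

$$
D\le A_\Delta\frac{\Delta^2}{12}+\frac{C_\Delta\,\epsilon}{\Delta},
\tag{9}
$$

*where $A_\Delta$ and $C_\Delta$ depend only on $\Delta$, and $A_\Delta\to1$ and $C_\Delta\to8\sqrt{2\pi}$ as $\Delta\to0$.*

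*Proof.* Let $f$ be the source density and $f_i$ its supremum over cell $i$, so that $p_i\le f_i\Delta$. Replacing each centroid by the midpoint of its cell cannot decrease the quantization error, so $\mathbb E[(x-c_I)^2]\le\sum_if_i\Delta^3/12$. Thus (2) gives (9) with the Riemann sums

$$
A_\Delta\triangleq\sum_if_i\,\Delta,\qquad C_\Delta\triangleq\sum_{i,j}\sqrt{f_if_j}\,(c_i-c_j)^2\,\Delta^2.
$$

Regard these sums as integrals of step functions. If $\Delta\le1$ and $y$ lies in cell $i$, then $|c_i|\le|y|+1$. Also $f_i\le e^{-y^2/4}$, because every $w$ in that cell satisfies $w^2\ge y^2/2-1$. By dominated convergence, $A_\Delta\to\int f=1$ and

$$
C_\Delta\to\frac1{\sqrt{2\pi}}\iint(y-z)^2e^{-(y^2+z^2)/4}\,\mathrm dy\,\mathrm dz=\frac{16\pi}{\sqrt{2\pi}}=8\sqrt{2\pi}.\qquad∎
$$

**Theorem 2.** *For a standard Gaussian source, one can achieve*

$$
D\le\left(\frac{3\pi}{2}\right)^{2/3}\gamma^{-1/3}e^{-\gamma/3}\{1+o(1)\}.
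$$

*The constant is less than $2.82$. In particular, (1) holds for this source.*

*Proof.* Take $C=8\sqrt{2\pi}$ and $\Delta=(6C\epsilon)^{1/3}$, which tends to zero. Apply (9) and (4). The resulting constant is $(1152\pi^2)^{1/3}/8=(3\pi/2)^{2/3}$. ∎

## IV. Numerical Comparison

The table lists the leading term of each upper bound on $e^{\gamma/3}D$. The entries are asymptotic bounds, not simulation results.

| Bound | Uniform source | Gaussian source |
|---|---|---|
| Sevinç and Tuncel [7] | $0.39$ | $9.67$ |
| Lev and Khina [1] | $0.072\,\gamma^{-1/3}$ | $3.53\,\gamma^{-1/3}$ |
| Theorems 1 and 2 | $0.060\,\gamma^{-1/3}$ | $2.82\,\gamma^{-1/3}$ |

The gain over (1) is about $0.8$ dB for the uniform source and $1$ dB for the Gaussian source.

## V. Discussion and Future Research

The two theorems of [1] are statements about the achievable distortion. We have proved them for the same sources, channel and pointwise energy constraint, and for any fixed $T>0$. Our scheme is not analog PPM, so we do not recover the intermediate propositions of [1] about that modulation. In particular, our scheme does not share its quadratic improvement when the true ENR exceeds the design value.

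Lev and Khina asked whether a separation-based scheme can gain any polynomial factor over $e^{-\gamma/3}$ [1, Sec. V]. It can, even with hard decisions. For the uniform source, use orthogonal signals, decode an index $\hat I$ by maximum likelihood, and output $c_{\hat I}$. For $j\ne i$,

$$
\Pr(\hat I=j\mid I=i)\le Q(\sqrt\gamma)\le\frac{e^{-\gamma/2}}{\sqrt{2\pi\gamma}}=\frac{4\epsilon}{\pi}.
$$

As in (3), $D=\Delta^2/12+\mathbb E[(c_I-c_{\hat I})^2]$. Since $\sum_{i,j}p_i(c_i-c_j)^2\le M/6$, we may use (4) with $C=2/(3\pi)$, which gives $D\le0.136\,\gamma^{-1/3}e^{-\gamma/3}\{1+o(1)\}$. The polynomial factor thus comes from the prefactor of the Gaussian tail, which the exponential error bound used in [7] discards. This calculation applies only a textbook inequality to Goblick's scheme, and we claim no priority for it.

We do not claim that our constants are optimal. A natural next step is to seek a lower bound of order $\gamma^{-1/3}e^{-\gamma/3}$, which would determine the polynomial factor left unspecified in [4].
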